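\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Prob}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\re}{Re}
\newcommand{\smin}{s_{\min}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Small singular values of Gaussian matrix polynomials]
{Small singular values of polynomials\\in Gaussian and deterministic matrices}
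\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a polynomial in independent complex Gaussian matrices,
their transposes, and arbitrary deterministic matrices. We determine
the Hilbert--Schmidt norm of $X^{-1}$ up to constants: its square is
comparable to the sum of the reciprocal zeros of the expected
characteristic polynomial of $X^*X$. More generally, each ratio of
consecutive coefficients of the characteristic polynomial is comparable
to the same ratio for the expected polynomial. The constants depend
only on the number of occurrences of random matrices in $X$. They do
not depend on the dimensions or on the deterministic matrices.
\end{abstract}
\maketitle

\section{Introduction}
Sankar, Spielman, and Teng \cite{SST} proved that Gaussian noise makes
every $N\times N$ matrix $A$ invertible at scale $N^{-1/2}$. Tikhomirov
\cite[Problem~3]{Tikhomirov} asked how the true scale of $\smin(A+G)$
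depends on $A$. Hu, Song, and Wu \cite{HSW} found the answer: it is the
square root of the least zero of the expected characteristic polynomial
of the Gram matrix. One of their main estimates is
$\E\smin(A+G)\gtrsim\kappa^{-1/2}$, where $\kappa$ is the sum of the
reciprocal zeros. They also raised the general question of how much
this polynomial tells us about the random spectrum.

The proof in \cite{HSW} uses the autonomous diffusion followed by the
singular values of $A+G$. There is in general no such diffusion when a
Gaussian matrix occurs twice, as in $A+A'G+GA''$ or $A+GA'G$, or when
the variances differ from block to block. The correct scale is known
for particular expressions, such as powers $G^k$ \cite{HT}, scalar
shifts at the spectral edge \cite{CES}, and products $AG$ \cite{LP}.

General polynomials have been studied in connection with convergence
to the Brown measure. Cook, Guionnet, and Husson \cite{CGH} proved
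$\smin(P-z)\ge N^{-C}$ for quadratic polynomials $P$ in complex Gaussian
matrices, and Han \cite{Han} treated arbitrary degree. Collins,
Kitagawa, Miyagawa, Yuan, and Zhong \cite{CKMYZ} allowed structured
means, and Han \cite{Han2} allowed adjoints and general entries with
bounded density. These estimates are one-sided and lose powers of $N$,
and their constants depend on the polynomial.

We show that the expected characteristic polynomial gives the correct
size of the inverse for all polynomials in complex Gaussian matrices,
uniformly over arbitrary deterministic matrix coefficients.

A \emph{Ginibre matrix} is a rectangular matrix of independent standard
complex Gaussian variables, with $\E|G_{ab}|^2=1$. A \emph{Gaussian
polynomial of order $d$} is a matrix formed by sums and products from
deterministic complex matrices, independent Ginibre matrices, and their
transposes, with at most $d$ occurrences of random matrices in total.
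Repetitions are allowed. For example,
$A_0+G_1A_1G_1+A_2G_2G_1^{\top}$ has order $4$.
Throughout, $c,C>0$ depend only on $d$.

Let $X$ be an $M\times N$ Gaussian polynomial, and write
\[
\det(xI-X^*X)=\sum_{k=0}^N(-1)^ke_k\,x^{N-k},\qquad a_k=\E e_k.
\]
Since $e_k$ is the sum of the squared moduli of the $k\times k$ minors,
$a_k>0$ holds exactly when $\rank X\ge k$ almost surely. If $a_N>0$, set
\[
\kappa=\frac{a_{N-1}}{a_N}=\sum_{i=1}^N\frac1{r_i},
\]
where $r_1,\dots,r_N\in\C$ are the zeros of $\E\det(xI-X^*X)$.

\begin{theorem}\label{thm:main}
Let $X$ be a Gaussian polynomial of order $d$, and let $k\ge1$ satisfy
$a_k>0$. Then, for $t\ge1$,
\begin{equation}\label{eq:ratio}
\Prob\left\{\frac1t\,\frac{a_{k-1}}{a_k}\le\frac{e_{k-1}}{e_k}
\le t\,\frac{a_{k-1}}{a_k}\right\}\ge1-2t^{-c}.
\end{equation}
In particular, if $a_N>0$, then
\begin{equation}\label{eq:trace}
\Prob\left\{\kappa/t\le\tr(X^*X)^{-1}\le t\kappa\right\}\ge1-2t^{-c}.
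\end{equation}
Moreover, for $0\le j<k$,
\begin{equation}\label{eq:window}
\left|\E\log\frac{e_k}{e_j}-\log\frac{a_k}{a_j}\right|
\le C\log^2(k-j+1).
\end{equation}
\end{theorem}

By \eqref{eq:window}, the mean logarithmic error, averaged over $m$
consecutive ratios, tends to zero as $m\to\infty$. It is essential to
take ratios. For a square Ginibre matrix, $e_N/a_N$ is typically
$N^{-1/2+o(1)}$, and the trace in \eqref{eq:trace} has infinite
expectation. The scalar example $X=g^d$ shows that the tails are in
general only polynomial and that the constants must depend on $d$.

As an example, let $X_{ab}=\sigma_{ab}G_{ab}$, where the square matrix
$(\sigma_{ab})$ has rank at most $d$. This includes every variance
profile with $d$ distinct rows. Put $\Sigma=(|\sigma_{ab}|^2)$ and assume
$\per\Sigma>0$. Then \eqref{eq:trace} holds with
$\kappa=\sum_{a,b}\per\Sigma^{(a,b)}/\per\Sigma$, where $\Sigma^{(a,b)}$
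omits row $a$ and column $b$. The variances may vanish or be of
arbitrarily different sizes.

Theorem~\ref{thm:main} follows from a comparison for linear pencils.
For $Z\in\C^{n\times n}$, let
\begin{equation}\label{eq:pencil}
L(Z)=\sum_{i=1}^dR_iZ^{(i)}S_i,\qquad f_A(Z)=\det(A+L(Z)).
\end{equation}
Here $A\in\C^{m\times m}$, $R_i\in\C^{m\times n}$,
$S_i\in\C^{n\times m}$, and each $Z^{(i)}$ is $Z$ or $Z^{\top}$.

\begin{theorem}\label{thm:pencil}
Let $G$ be an $n\times n$ Ginibre matrix. Suppose that
$\rank(A'-A)\le r$ and that $f_A,f_{A'}$ are nonzero polynomials. Set
\[
\varphi=\log\frac{|f_{A'}(G)|^2}{|f_A(G)|^2},\qquad
\Omega=\log\frac{\E|f_{A'}(G)|^2}{\E|f_A(G)|^2}.
\]
Then $|\E\varphi-\Omega|\le C\log^2(r+1)$. If $r=1$, then
\[
\Prob\{|\varphi-\Omega|>t\}\le2e^{-ct},\qquad t\ge0.
\]
\end{theorem}

After adding one row and one column, every nonzero entry of
$(A+L(G))^{-1}$ is such a ratio of determinants with $r=1$. Thus
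Theorem~\ref{thm:pencil} is an analogue of the Carbery--Wright
inequality \cite{CW} for noncommutative rational functions. The degree,
which may be as large as $m$, is replaced by $d$.

We turn to singular values. Assume $a_N>0$, let $s_1\le\cdots\le s_N$
be the singular values of $X$, and put
$\kappa_j=ja_{N-j}/a_{N-j+1}$, so that $\kappa_1=\kappa$.
Set $\kappa_j=0$ for $j>N$.

\begin{corollary}\label{cor:singular}
For $1\le j\le N$ and $t\ge1$, with probability at least $1-4t^{-c}$,
\begin{equation}\label{eq:tails}
\frac{\kappa_{2j-1}}{2t}\le\sum_{i\ge j}s_i^{-2}\le t\kappa_j.
\end{equation}
For $\varepsilon>0$ we have
$\Prob\{\smin(X)<\varepsilon\kappa^{-1/2}\}\le2\varepsilon^c$.
There is $c_0=c_0(d)>0$ such that, whenever $\kappa_j\le c_0\kappa$,
the median of $\smin(X)$ satisfies
\begin{equation}\label{eq:smin}
c\,\kappa^{-1/2}\le\Med\smin(X)\le C\sqrt j\,\kappa^{-1/2}.
\end{equation}
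\end{corollary}

The condition $\kappa_j\le c_0\kappa$ with bounded $j$ is a deterministic
test for a hard edge. For a square Ginibre matrix, for instance,
$\kappa_j=(N-j+1)/j$. Since $\kappa$ is a ratio of second moments of
polynomials, it can be estimated by Hilbert space methods. This gives
the following nonlinear version of the bound in \cite{SST}.

\begin{corollary}\label{cor:product}
Let $X=(G_1+Y_1)\cdots(G_q+Y_q)$ have order $d$. Here the $G_i$ are
chosen, with repetitions allowed, from a family of independent
$N\times N$ Ginibre matrices, and $Y_i$ is any Gaussian polynomial not
involving $G_i$. Then $\kappa\le N$, and hence
\[
\Prob\{\smin(X)<\varepsilon N^{-1/2}\}\le2\varepsilon^c.
\]
In particular, this holds for $X=p(G)$, uniformly over monic
$p\in\C[x]$ of degree $d$.
\end{corollary}

Our results have two limitations, and they do not contain the theorem
of \cite{HSW}. First, when many singular values contribute to
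$\tr(X^*X)^{-1}$, we determine this trace, but \eqref{eq:smin} leaves a
gap for $\smin(X)$. Second, the proof uses holomorphy, so it covers
neither real entries nor expressions containing both $G$ and $G^*$.
We expect that this second restriction can be removed.

\begin{conjecture}
Theorem~\ref{thm:main} holds for real Gaussian matrices, and therefore
also for polynomials in Ginibre matrices and their adjoints.
\end{conjecture}

\subsection*{Outline of the proof}
We take two ideas from \cite[Section~3]{HSW}: the Gaussian matrix is
revealed by Brownian motion, and its law is compared with the law
weighted by the squared determinant. The weighted law has a drift $b$,
the F\"ollmer drift \cite{Follmer}. Its total energy can be of order
$\log n$, so Girsanov's theorem alone cannot give a dimension-free
comparison. We show that most of this drift has little effect on
$\varphi$.

We expand $f_A$ into components indexed by Young diagrams. Only diagrams
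with at most $d$ columns occur. Under the weighted law, the mean weights
of these components follow a Markov chain that removes one box at a
time. This chain replaces the diffusion of singular values. Removal of
a box from row $\ell$ takes time $O(1/\ell)$ and contributes to $b$ a
matrix of Hilbert--Schmidt norm $O(1)$ and operator norm
$O(\ell^{-1/2})$. Against a gradient with trace norm $K_1$ and
Hilbert--Schmidt norm $K_2$, the total effect is therefore
\[
\sum_{\ell\ge1}\frac1\ell\min\left\{K_2,\frac{K_1}{\sqrt\ell}\right\}
\le CK_2\log(1+K_1).
\]
Boxes in the first row are exceptional, and we eliminate their
contribution by a change of measure with bounded entropy.

Let $D$ be the largest value of $|\E\varphi-\Omega|$ over pairs with
$\rank(A'-A)\le1$. For such pairs, $\varphi$ depends on the solution of
one linear system. An uncertainty principle for the law of $G$ given
this solution yields $K_1\le C(1+D)$. A bound on the complex Hessian of
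$\E\log|f_A|^2$ yields $K_2\le C\sqrt{1+D}$. We obtain
\[
D\le C\sqrt{1+D}\,\log(2+D),
\]
which forces $D\le C$.

Section~2 analyzes the drift, and Section~3 proves the gradient
estimates. Section~4 deduces the results stated above. For matrices,
$\norm{\cdot}_1$, $\norm{\cdot}_2$ and $\norm{\cdot}_\infty$ denote the
trace, Hilbert--Schmidt and operator norms. For polynomials,
$\ip{F}{F'}=\E F(G)\overline{F'(G)}$ and $\norm F^2=\ip FF$.

\section{The evolution of the determinant and Young diagrams}

The Carbery--Wright inequality \cite[Theorem~8]{CW}, applied to $|F|^2$,
gives $\Prob\{|F(G)|\le\varepsilon\norm F\}\le Cm\varepsilon^{1/m}$ for
every nonzero polynomial $F$ of degree at most $m$. Hence
\begin{equation}\label{eq:crude}
\E\log^2\bigl(|F(G)|/\norm F\bigr)\le C(m)<\infty.
\end{equation}

It suffices to prove Theorem~\ref{thm:pencil} when one term of $L(G)$
is $\varepsilon G_0$, where $\varepsilon>0$ and $G_0$ is an $m\times m$
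block of $G$ used by no other term. Indeed, we may enlarge $G$, add such
a term at the cost of replacing $d$ by $d+1$, and let
$\varepsilon\downarrow0$. The necessary uniform integrability follows
from \eqref{eq:crude}.

In this section and the next, we fix such an $L$. It is surjective, so
\[
u(A)=\E|f_A(G)|^2>0,\qquad g(A)=\E\log|f_A(G)|^2
\]
are smooth functions on $\C^{m\times m}$. For a smooth real function
$h$ on this space, define the $n\times n$ matrix $\partial h(A)$ by
\[
\partial h(A)[Z]:=\sum_{a,b}(\partial h(A))_{ab}Z_{ab}
=\partial_z h(A+zL(Z))\big|_{z=0},
\]
where $\partial_z$ is the Wirtinger derivative. Put $b=\partial\log u$.

We recall some representation theory; see \cite[Lectures~4 and~6]{FH}.
The group $U(n)\times U(n)$ acts on polynomials by
$F(Z)\mapsto F(U^{\top}ZV)$. The polynomials decompose orthogonally into
pairwise inequivalent irreducible spaces
$\mathcal P_\lambda\cong E_\lambda\otimes E_\lambda$. Here
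$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is a Young diagram with at most
$n$ rows, and $E_\lambda$ is the corresponding representation of $U(n)$.
Elements of $\mathcal P_\lambda$ are homogeneous of degree $|\lambda|$.
Their degree in any one row or column of $Z$ is at most $\lambda_1$,
because this bounds each coordinate of a weight of $E_\lambda$.
The space $\mathcal P_\lambda$ contains the product of the leading
principal minors whose sizes are the column lengths of $\lambda$.
This product has degree exactly $\lambda_1$ in $Z_{11}$.
Let $\Pi_\lambda$ be the projection onto $\mathcal P_\lambda$.

If $Z$ has rank one, then $\rank L(Z)\le d$. Thus $f_A$ has degree at
most $d$ along every affine line with a rank-one direction. The
polynomials with this property form an invariant subspace, so
$\Pi_\lambda f_A=0$ when $\lambda_1>d$. From now on all diagrams
satisfy $\lambda_1\le d$. Define probability weights
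\[
p_\lambda(A)=\norm{\Pi_\lambda f_A}^2/u(A).
\]
Write $\lambda\to\mu$ if $\mu$ is obtained by removing one box from
$\lambda$, and let $\ell(\lambda,\mu)$ be the row of that box. A diagram
has at most $d$ incoming and $d$ outgoing arrows. Let
$\partial_Z=\sum_{a,b}Z_{ab}\partial_{ab}$ denote differentiation of
polynomials in the direction $Z$.

\begin{lemma}\label{lem:boxes}
The operator $\Pi_\mu\partial_Z\Pi_\lambda$ vanishes unless
$\lambda\to\mu$. There are numbers
$\rho(\lambda,\mu)\ge\ell(\lambda,\mu)/d$ with
$\sum_{\mu:\lambda\to\mu}\rho(\lambda,\mu)=|\lambda|$ such that
\begin{equation}\label{eq:rates}
\sum_{a,b}\norm{\Pi_\mu\partial_{ab}F}^2
=\sum_{\lambda:\lambda\to\mu}\rho(\lambda,\mu)\norm{\Pi_\lambda F}^2,
\qquad F\in\bigoplus_{\lambda_1\le d}\mathcal P_\lambda.
\end{equation}
Moreover,
\begin{equation}\label{eq:operator}
\norm{\Pi_\mu\partial_Z\Pi_\lambda}_{\mathrm{op}}
\le C\min\left\{\norm Z_2,\frac{\norm Z_1}{\sqrt{\ell(\lambda,\mu)}}\right\}.
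\end{equation}
\end{lemma}

\begin{proof}
The gradient is an equivariant map into polynomials with values in
$\C^n\otimes\C^n$. By Pieri's rule, $E_\mu\otimes\C^n$ contains
$E_\lambda$ once if $\lambda\to\mu$, and does not contain it otherwise.
Schur's lemma gives the first assertion and \eqref{eq:rates}. It also
gives, up to a common phase,
\[
\Pi_\mu\partial_{ab}\Pi_\lambda=\sqrt\rho\;\iota_a\otimes\iota_b,
\qquad\sum_a\iota_a^*\iota_a=I,
\]
where $\rho=\rho(\lambda,\mu)$ and the maps $\iota_a:E_\lambda\to E_\mu$
are the coordinates of an isometric intertwiner
$E_\lambda\to E_\mu\otimes\C^n$.

To compute $\rho$, let $k=|\lambda|$. Identify homogeneous polynomials
of degree $k$ isometrically with the $\mathfrak S_k$-invariant tensors
in $(\C^n)^{\otimes k}\otimes(\C^n)^{\otimes k}$. The gradient is then
$\sqrt k$ times the inclusion into the $\mathfrak S_{k-1}$-invariant
tensors. By Schur--Weyl duality, $\mathcal P_\lambda$ is
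$E_\lambda\otimes E_\lambda$ tensored with the identity operator of the
Specht module $[\lambda]$. On restriction to $\mathfrak S_{k-1}$, this
operator is the orthogonal sum of the identities of the modules $[\mu]$
with $\lambda\to\mu$. Therefore
\[
\rho(\lambda,\mu)=k\,\frac{\dim[\mu]}{\dim[\lambda]},
\]
and these numbers sum to $k$. By the hook formula, $\rho$ is the product
of the hook lengths of $\lambda$ divided by that of $\mu$. The box $j$
places above the removed box has hook length at most $j+d$, and this
length drops by one. No hook length increases. With
$\ell=\ell(\lambda,\mu)$, we get
\[
\rho\ge\prod_{j=1}^{\ell-1}\frac{j+d}{j+d-1}\ge\frac\ell d.
\]

Every $F\in\mathcal P_\lambda$ has degree at most $d$ in row $a$.
Since $\partial_{ab}$ is adjoint to multiplication by the $(a,b)$ entry,
\[
\rho\,\norm{(\iota_a\otimes I)F}^2
\le\sum_b\norm{\partial_{ab}F}^2\le d\norm F^2.
\]
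Hence $\norm{\iota_a}_{\mathrm{op}}\le\sqrt{d/\rho}$. By equivariance, we
may assume in \eqref{eq:operator} that $Z$ is diagonal, with entries
$z_a\ge0$. Then
\[
\norm{\Pi_\mu\partial_ZF}
\le\sqrt d\sum_az_a\norm{(I\otimes\iota_a)F}.
\]
This is at most $\sqrt d\,\norm Z_2\norm F$ by Cauchy--Schwarz, and at
most $d\rho^{-1/2}\norm Z_1\norm F$ by the bound on $\iota_a$.
\end{proof}

We have
\[
b(A)[Z]=\frac1{u(A)}\sum_{\lambda\to\mu}
\ip{\partial_Z\Pi_\lambda f_A}{\Pi_\mu f_A}.
\]
Write $b=b^0+b^1$, where $b^0$ collects the terms with
$\ell(\lambda,\mu)=1$. Both parts are smooth in $A$. From
\eqref{eq:operator} and $2\sqrt{p_\lambda p_\mu}\le p_\lambda+p_\mu$,
\begin{equation}\label{eq:bounded}
\norm{b^0(A)}_2+\norm{b^1(A)}_2\le C.
\end{equation}

Let $W_t$ be an $n\times n$ complex matrix Brownian motion with
$\E|(W_t)_{ab}|^2=t$ and natural filtration $(\mathcal F_t)$. Set
\[
G_t=\int_0^te^{-s/2}\,dW_s,\qquad G=G_\infty,\qquad
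A_t=e^{t/2}(A+L(G_t)).
\]
Then $dA_t=\frac12A_t\,dt+L(dW_t)$. Given $\mathcal F_t$, the matrix
$A+L(G)$ is distributed as $e^{-t/2}(A_t+L(\widetilde G))$, with
$\widetilde G$ an independent Ginibre matrix. Define
\[
\frac{d\Prob^*}{d\Prob}=\frac{|f_A(G)|^2}{u(A)}.
\]
On $\mathcal F_t$ this density is $e^{-mt}u(A_t)/u(A)$. By Girsanov's
theorem,
\[
W_t^*=W_t-\int_0^t\overline{b(A_s)}\,ds
\]
is a Brownian motion under $\Prob^*$. Let $\Q$ be the law on path space
under which
\[
W_t^{\Q}=W_t-\int_0^t\overline{b^1(A_s)}\,ds
\]
is a Brownian motion. Under $\Q$, the process $A_t$ solves an equation
with locally Lipschitz coefficients of linear growth, so it is a
well-defined strong Markov process. By \eqref{eq:bounded}, the three
laws are equivalent on each $\mathcal F_T$. The relative entropies on
$\mathcal F_T$ are
\begin{equation}\label{eq:entropies}
\begin{aligned}
\Ent_T(\Prob^*|\Q)&=\E^*\int_0^T\norm{b^0(A_t)}_2^2\,dt,\\
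\Ent_T(\Q|\Prob^*)&=\E_{\Q}\int_0^T\norm{b^0(A_t)}_2^2\,dt.
\end{aligned}
\end{equation}
We will use the standard inequality
\begin{equation}\label{eq:entropy}
\nu(E)\log\frac1{\nu'(E)}\le\Ent(\nu|\nu')+\log2
\end{equation}
for probability measures $\nu,\nu'$ and an event $E$.

\begin{proposition}\label{prop:drift}
For every initial matrix $A$,
\begin{equation}\label{eq:first-row}
\E_{\Q}\int_0^\infty\norm{b^0(A_t)}_2^2\,dt\le C.
\end{equation}
If $K_1,K_2\ge1$ and $(Z_t)$ is a matrix process with
$\norm{Z_t}_1\le K_1$ and $\norm{Z_t}_2\le K_2$, then
\begin{equation}\label{eq:other-rows}
\E_{\Q}\int_0^\infty|b^1(A_t)[Z_t]|\,dt\le CK_2\log(1+K_1).
\end{equation}
\end{proposition}

\begin{proof}
For a sequence $\theta\ge0$ with
$0<J_\theta:=\sum_{\ell\ge1}\theta(\ell)/\ell<\infty$, put
\[
Y_\theta(A)=\sum_{\lambda\to\mu}p_\lambda(A)\,\theta(\ell(\lambda,\mu)).
\]
We first bound the two drifts by such functions. Let $\theta_0$ be the
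indicator of $\ell=1$. Removing a box from the first row is an injective
operation, so \eqref{eq:operator} and Cauchy--Schwarz give
\begin{equation}\label{eq:b0}
\norm{b^0(A)}_2^2\le CY_{\theta_0}(A).
\end{equation}
Let $\theta_1(\ell)=\min\{K_2,K_1/\sqrt\ell\}$. If $\lambda\to\mu$ removes
a box from row $\ell\ge2$, then $\mu$ has a removable box in row
$\ell-1$. For this arrow we use
\[
2\theta_1(\ell)\sqrt{p_\lambda p_\mu}
\le\theta_1(\ell)p_\lambda+\theta_1(\ell-1)p_\mu.
\]
Summing over arrows and applying \eqref{eq:operator}, we find
$|b^1(A_t)[Z_t]|\le CY_{\theta_1}(A_t)$. We have $J_{\theta_0}=1$, and
splitting the sum at $\ell=K_1^2$ gives
$J_{\theta_1}\le CK_2\log(1+K_1)$. It therefore suffices to prove
\begin{equation}\label{eq:life-Q}
\E_{\Q}\int_0^\infty Y_\theta(A_t)\,dt\le CJ_\theta.
\end{equation}

We begin with the same estimate under $\Prob^*$. Consider the polynomial
\[
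F_t(Z)=f_A(G_t+e^{-t/2}Z)=e^{-mt/2}f_{A_t}(Z).
\]
Since $f_A$ is holomorphic, It\^o's formula has no second-order term:
\[
d\,\Pi_\mu F_t=\sum_{a,b}\Pi_\mu\partial_{ab}F_t\,d(W_t)_{ab}
-\frac{|\mu|}2\,\Pi_\mu F_t\,dt.
\]
Put $q_\mu(t)=\E^*p_\mu(A_t)=\E\norm{\Pi_\mu F_t}^2/u(A)$.
By \eqref{eq:rates},
\[
q_\mu'=\sum_{\lambda:\lambda\to\mu}\rho(\lambda,\mu)q_\lambda-|\mu|q_\mu.
\]
This is the forward equation of the chain with jump rates $\rho$.
The function $\Lambda(\lambda)=\sum_\ell\lambda_\ell\theta(\ell)/\ell$
takes values in $[0,dJ_\theta]$. Writing $\ell=\ell(\lambda,\mu)$ and
using $\rho\ge\ell/d$, we obtain
\[
\frac d{dt}\sum_\lambda q_\lambda\Lambda(\lambda)
=-\sum_{\lambda\to\mu}q_\lambda\,\rho(\lambda,\mu)\frac{\theta(\ell)}\ell
\le-\frac1d\,\E^*Y_\theta(A_t).
\]
Consequently,
\begin{equation}\label{eq:life-star}
\E^*\int_0^\infty Y_\theta(A_t)\,dt\le d^2J_\theta.
\end{equation}

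We pass to $\Q$ by an argument familiar from the theory of BMO
martingales \cite{Kazamaki}. By \eqref{eq:entropies}, \eqref{eq:b0} and
\eqref{eq:life-star}, $\Ent_T(\Prob^*|\Q)\le C$ for all $T$ and $A$.
The event
\[
\int_0^TY_\theta(A_t)\,dt<2d^2J_\theta
\]
has $\Prob^*$-probability at least $1/2$. By \eqref{eq:entropy}, it has
$\Q$-probability at least $c$. Letting $T\to\infty$, we see that from
every starting point the integral reaches $2d^2J_\theta$ in finite time
with $\Q$-probability at most $1-c$. By the strong Markov property, it
reaches $2jd^2J_\theta$ in finite time with probability at most
$(1-c)^j$. Summation over $j$ proves \eqref{eq:life-Q}.
\end{proof}

\section{Two gradient estimates}

Regard the quantities in Theorem~\ref{thm:pencil} as functions of the
pair $(A,A')$:
\[
\Phi=\E\varphi=g(A')-g(A),\qquad\Omega=\log u(A')-\log u(A).
\]
Their derivatives under a common shift are
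$\partial\Phi=\partial g(A')-\partial g(A)$ and
$\partial\Omega=b(A')-b(A)$. For $r\ge1$, set
\[
D_r=\sup\{|\Phi(A,A')-\Omega(A,A')|:\rank(A'-A)\le r\}.
\]
By \eqref{eq:crude}, $D_r$ is finite, although the resulting bound
depends on $m$.

Let $A_t'$ start at $A'$ and be driven by the same Brownian motion as
$A_t$. Write $\Phi_t=\Phi(A_t,A_t')$ and $\Omega_t=\Omega(A_t,A_t')$.
The difference $A_t'-A_t=e^{t/2}(A'-A)$ has constant rank, and
\begin{equation}\label{eq:conditional}
\Phi_t=\E[\varphi\mid\mathcal F_t],\qquad
\Omega_t=\log\frac{\E[|f_{A'}(G)|^2\mid\mathcal F_t]}
{\E[|f_A(G)|^2\mid\mathcal F_t]}.
\end{equation}
We first show that $D_1$ controls the fluctuations of $\varphi$.

\begin{lemma}\label{lem:tails}
If $\rank(A'-A)\le1$, then
\[
\E\exp\left(\frac{c\,|\varphi-\Phi|}{1+D_1}\right)\le2.
\]
\end{lemma}

\begin{proof}
The determinant is affine in a rank-one direction. Hence, for $z\ne1$,
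\[
f_{A'}-zf_A=(1-z)f_{A''},\qquad A''=A+\frac{A'-A}{1-z}.
\]
Apply the definition of $D_1$ to $(A,A'')$. For $|z|^2=e^\Omega$, this gives
\[
\E\log\left|\frac{f_{A'}(G)}{f_A(G)}-z\right|^2
\le D_1+\log\frac{\norm{f_{A'}-zf_A}^2}{\norm{f_A}^2}
\le D_1+\Omega+\log4.
\]
By Jensen's formula, the average of the left side over this circle is
$\E\max\{\varphi,\Omega\}$. Thus $\E(\varphi-\Omega)_+\le D_1+\log4$.
Interchanging $A$ and $A'$ bounds the negative part, and so
$\E|\varphi-\Phi|\le4(D_1+\log4)$.

The same bound applies to $(A_\tau,A'_\tau)$ at any stopping time $\tau$.
By the strong Markov property,
\[
\E\bigl[|\varphi-\Phi_\tau|\bigm|\mathcal F_\tau\bigr]\le4(D_1+\log4).
\]
The John--Nirenberg inequality \cite[Theorem~2.1]{Kazamaki} states that
a uniformly integrable continuous martingale $(\mathcal M_t)$ with
$\E[|\mathcal M_\infty-\mathcal M_\tau|\mid\mathcal F_\tau]\le\alpha<1/4$
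for all $\tau$ satisfies
$\E e^{|\mathcal M_\infty-\mathcal M_0|}\le(1-4\alpha)^{-1}$.
Apply it to a multiple of $\Phi_t$, with $\alpha=1/8$.
\end{proof}

\begin{lemma}\label{lem:trace-norm}
If $\rank(A'-A)\le r$, then $\norm{\partial\Phi}_1\le Cr(1+D_1)$.
\end{lemma}

\begin{proof}
Since $\Phi$ is additive along a chain of rank-one changes, we may
assume that $A'-A=pq^{\top}$ with $p\ne0$. Then
\[
\varphi=\log|1+q^{\top}\xi|^2,\qquad\xi=(A+L(G))^{-1}p.
\]
Fix $Z$, and put $\zeta=\tr(Z^*G)$. Differentiating the Gaussian density
gives
\[
\partial\Phi[Z]=\E\varphi\bar\zeta
=\E\bigl[(\varphi-\Phi)\,\overline{\E[\zeta\mid\xi]}\,\bigr].
\]
By Lemma~\ref{lem:tails}, Cauchy--Schwarz and duality, it is enough to prove
\begin{equation}\label{eq:fisher}
\E\bigl|\E[\zeta\mid\xi]\bigr|^2\le d\norm Z_\infty^2.
\end{equation}

We find the law of $G$ given $\xi$ by the change of variables underlying
the Kac--Rice formula. Let $v$ be the first column of $G_0$, and fix all
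other entries of $G$. Almost surely $\xi_1\ne0$, and then the equation
$(A+L(G))\xi=p$ determines $v$ from $\xi$. Differentiation gives
\[
\varepsilon\xi_1\,dv+(A+L(G))\,d\xi=0,
\]
so the real Jacobian of $\xi\mapsto v$ is
$|f_A(G)|^2|\varepsilon\xi_1|^{-2m}$. For fixed $\xi=x$, the other
entries are affine coordinates on $\{G:(A+L(G))x=p\}$. The conditional
law of $G$ on this affine space therefore has density proportional to
$|f_A(G)|^2e^{-\norm G_2^2}$.

In other words, up to a translation, $G$ is conditionally a standard
Gaussian vector in
\[
H_x=\{Z'\in\C^{n\times n}:L(Z')x=0\},
\]
weighted by the squared modulus of a holomorphic polynomial $F$. Let
$w$ be a coordinate in an orthonormal basis of $H_x$. The commutation
relation $[\partial_w,w]=1$ gives, for Gaussian norms on $H_x$ and any
$\alpha\in\C$,
\[
\norm{(w-\alpha)F}^2=\norm F^2+\norm{(\partial_w-\bar\alpha)F}^2
\ge\norm F^2.
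\]
Thus the weight cannot reduce the variance of a complex linear form:
\[
\Var(\zeta\mid\xi=x)\ge\norm Z_2^2-\operatorname{dist}(Z,H_x)^2.
\]

The vector $L(Z')x$ depends only on $d$ products, each of the form
$Z'S_ix$ or $(S_ix)^{\top}Z'$. Hence there are orthogonal projections
$P,P'$, of total rank at most $d$, with $(I-P')Z(I-P)\in H_x$. It follows that
\[
\operatorname{dist}(Z,H_x)^2\le\norm{ZP}_2^2+\norm{P'Z(I-P)}_2^2
\le d\norm Z_\infty^2.
\]
Since $\E\zeta=0$ and $\E|\zeta|^2=\norm Z_2^2$, the law of total variance
proves \eqref{eq:fisher}.
\end{proof}

\begin{lemma}\label{lem:hs-norm}
If $\rank(A'-A)\le r$, then $\norm{\partial\Phi}_2\le C\sqrt{1+D_r}$.
\end{lemma}

\begin{proof}
We first prove that, for all $A$ and $Z$,
\begin{equation}\label{eq:levi}
0\le\partial_z\partial_{\bar z}\,g(A+zL(Z))\le d^2\norm Z_2^2.
\end{equation}
For $\eta>0$, put $Y=A+L(G)$ and $\psi(G)=\log\det(Y^*Y+\eta)$. Direct
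differentiation gives
\[
\mathcal H(Z):=\partial_z\partial_{\bar z}\psi(G+zZ)\big|_{z=0}
=\eta\tr\bigl[(YY^*+\eta)^{-1}L(Z)(Y^*Y+\eta)^{-1}L(Z)^*\bigr].
\]
Diagonalizing the two inverses writes $\mathcal H$ as a nonnegative
combination of forms $|y^*L(Z)x|^2$. By \eqref{eq:pencil}, each of these
equals $|\tr(\Gamma Z)|^2$ for a matrix $\Gamma$ of rank at most $d$.
Let $z_a$ be the columns of $Z$ and $\mathbf e_b$ the standard basis
vectors. Then
\[
|\tr(\Gamma Z)|^2\le d\norm{\Gamma Z}_2^2
=d\sum_{a,b}|\tr(\Gamma z_a\mathbf e_b^{\top})|^2,
\]
and hence
\begin{equation}\label{eq:rows}
0\le\mathcal H(Z)\le d\sum_{a,b}\mathcal H(z_a\mathbf e_b^{\top}).
\end{equation}

For a unit vector $y$, write $G=G^\perp+yw$, where the row $w=y^*G$ is
standard Gaussian and independent of $G^\perp$. Gaussian integration by
parts in $w$ gives
\[
\E\sum_b\mathcal H(y\mathbf e_b^{\top})
=\frac12\,\frac d{ds}\,\E\psi(G^\perp+e^syw)\Big|_{s=0}.
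\]
Expand $\det(Y^*Y+\eta)$ in minors of $Y$. This shows that
$z\mapsto\psi(G^\perp+zyw)$ is the logarithm of a sum of squared moduli
of polynomials of degree at most $d$. Its mean over $|z|=e^s$ is convex
in $s$ and is at most $2ds+O(1)$ as $s\to\infty$. Its slope is therefore
at most $2d$ everywhere. As the law of $w$ is invariant under phases,
$\E\sum_b\mathcal H(y\mathbf e_b^{\top})\le d$. Now \eqref{eq:rows} gives
$\E\mathcal H(Z)\le d^2\norm Z_2^2$ for every $A$. As $\eta\downarrow0$,
$\E\psi$ decreases to $g$, and the inequalities pass to the limit in the
sense of distributions. This proves \eqref{eq:levi}.

Let $\norm Z_2=1$ and $h(z)=\Phi(A+zL(Z),A'+zL(Z))$. By \eqref{eq:levi},
$|\Delta h|\le C$. Comparing $\Phi$ with $\Omega$ and using
\eqref{eq:bounded}, we get $|h(z)-h(0)|\le2D_r+C|z|$. The interior
gradient estimate for Poisson's equation \cite[Section~3.4]{GT} gives,
for every $R>0$,
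\[
|\nabla h(0)|\le\frac CR\sup_{|z|\le R}|h(z)-h(0)|+CR\sup|\Delta h|
\le C\left(\frac{D_r}R+1+R\right).
\]
Take $R=\sqrt{1+D_r}$.
\end{proof}

\section{The comparison and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Let $\rank(A'-A)\le r$. Under $\Prob$, the process $\Phi_t$ is a
martingale, so $d\Phi_t=2\re\partial\Phi_t[dW_t]$. By
Lemmas~\ref{lem:trace-norm} and~\ref{lem:hs-norm}, we may apply
\eqref{eq:other-rows} to $Z_t=\overline{\partial\Phi_t}$ with
\[
K_1=Cr(1+D_1),\qquad K_2=C\sqrt{1+D_r}.
\]
For every $T$, this gives
\begin{equation}\label{eq:Phi}
|\E_{\Q}\Phi_T-\Phi_0|
\le2\,\E_{\Q}\int_0^T|b^1(A_t)[Z_t]|\,dt\le CK_2\log(1+K_1).
\end{equation}

By \eqref{eq:conditional}, $e^{\Omega_t}$ is a martingale under
$\Prob^*$. Hence
\[
d\Omega_t=2\re\partial\Omega_t[dW_t^*]-\norm{\partial\Omega_t}_2^2\,dt.
\]
Since $dW_t^*=dW_t^{\Q}-\overline{b^0(A_t)}\,dt$, the drift of $\Omega_t$
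under $\Q$ is at most
\[
2\norm{\partial\Omega_t}_2\norm{b^0(A_t)}_2-\norm{\partial\Omega_t}_2^2
\le\norm{b^0(A_t)}_2^2.
\]
The stochastic integrand is bounded, so \eqref{eq:first-row} yields
\begin{equation}\label{eq:Omega}
\E_{\Q}\Omega_T-\Omega_0\le C.
\end{equation}

Both $\Phi_T$ and $\Omega_T$ converge to $\varphi$ almost surely under
$\Prob$, and thus under $\Prob^*$. By \eqref{eq:entropies} and
\eqref{eq:first-row}, $\Ent_T(\Q|\Prob^*)\le C$ for all $T$. Therefore
\eqref{eq:entropy} shows that $\Phi_T-\Omega_T\to0$ in $\Q$-probability.
This difference is bounded by $D_r$, so its $\Q$-expectation tends to
zero. Combining \eqref{eq:Phi} and \eqref{eq:Omega}, we obtain
\[
\Phi_0-\Omega_0\le C+CK_2\log(1+K_1).
\]
Interchanging $A$ and $A'$ changes the sign of the left side. Taking the
supremum over pairs, we conclude that
\[
D_r\le C\sqrt{1+D_r}\,\log\bigl(1+r(1+D_1)\bigr).
\]
Since $D_1$ is finite, the case $r=1$ gives $D_1\le C$. Substituting this
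bound gives $D_r\le C\log^2(r+1)$. The tail estimate follows from
Lemma~\ref{lem:tails} and Markov's inequality, after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ and $V$ be new independent Ginibre matrices of sizes $N\times M$
and $N\times N$. Put $Y=UXV$, and let $h_k$ be the leading principal
$k\times k$ minor of $Y$, with $h_0=1$. Distinct $k\times k$ minors of a
Ginibre matrix are orthogonal and have second moment $k!$. The
Cauchy--Binet formula therefore gives
\begin{equation}\label{eq:minors}
\E[|h_k|^2\mid X]=(k!)^2e_k,\qquad\E|h_k|^2=(k!)^2a_k.
\end{equation}

We use the usual linearization of a noncommutative polynomial, as in
\cite{CGH,Han}. Let $\Delta$ be the block diagonal matrix that lists the
at most $d+2$ occurrences of random matrices in $Y$. There are
deterministic matrices $J,R,S,H$ such that
\[
Y=J+R\Delta(I-H\Delta)^{-1}S,\qquad\det(I-H\Delta)=1.
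\]
Such a representation is clear for a single matrix and is preserved by
sums. For a product of two represented matrices, take
$\Delta=\Delta_1\oplus\Delta_2$ and
\[
J=J_1J_2,\quad R=\begin{pmatrix}R_1&J_1R_2\end{pmatrix},\quad
S=\begin{pmatrix}S_1J_2\\S_2\end{pmatrix},\quad
H=\begin{pmatrix}H_1&S_1R_2\\0&H_2\end{pmatrix}.
\]
Let $P_k$ project onto the first $k$ coordinates. Taking a Schur
complement, we find
\[
h_k=\det(I-P_k+P_kY)=\pm\det
\begin{pmatrix}
I-P_k&P_k&0\\ J&-I&R\Delta\\ -S&0&I-H\Delta
\end{pmatrix}.
\]
Realize the independent Ginibre matrices as disjoint blocks of one
square Ginibre matrix. The last matrix is then a pencil
\eqref{eq:pencil} with at most $d+2$ terms. Replacing $k$ by $j$ changes
only its constant term, by a matrix of rank $k-j$.

Since $a_k>0$, both $e_k$ and $e_j$ are positive almost surely.
Apply Theorem~\ref{thm:pencil} to $\varphi=\log|h_k/h_j|^2$ twice.
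The first application is unconditional. The second is conditional on
$X$, so that $Y$ has order $2$. By \eqref{eq:minors}, the two values of
$\Omega$ are
\[
2\log\frac{k!}{j!}+\log\frac{a_k}{a_j}
\qquad\text{and}\qquad
2\log\frac{k!}{j!}+\log\frac{e_k}{e_j}.
\]
The two estimates for the mean give \eqref{eq:window}. For $j=k-1$, the
two tail estimates give \eqref{eq:ratio}, after decreasing $c$.
Finally, $e_{N-1}/e_N=\tr(X^*X)^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
Let $\sigma_j=e_{N-j}/e_N$, the $j$th elementary symmetric function of
$s_1^{-2}\ge\cdots\ge s_N^{-2}$, and put $\tau_j=\sum_{i\ge j}s_i^{-2}$.
We use two inequalities known from volume sampling \cite{GS}:
\[
j\sigma_j\ge\sigma_{j-1}\tau_j,\qquad
j\sigma_{2j-1}\le\sigma_{2j-2}\tau_j\quad(2j-1\le N).
\]
The first holds because the sum of $s_i^{-2}$ outside any $j-1$ indices
is at least $\tau_j$. The second holds because a set of $2j-1$ indices
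has at least $j$ elements in $\{j,\dots,N\}$. Together with
\eqref{eq:ratio}, they give \eqref{eq:tails}.

The lower bounds for $\smin(X)$ follow from $s_1^{-2}\le\tau_1$.
For the upper bound, choose $t=t(d)$ so that $\tau_1\ge\kappa/t$ and
$\tau_j\le t\kappa_j$ hold together with probability at least $3/4$.
Set $c_0=1/(2t^2)$. On this event,
$js_1^{-2}\ge\tau_1-\tau_j\ge\kappa/(2t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
We claim that, for an $N\times N$ Ginibre matrix $G$, a deterministic
matrix $Y$, and any $\C^N$-valued holomorphic polynomial $v$,
\begin{equation}\label{eq:expanding}
\E|(G+Y)v(G)|^2\ge\E|v(G)|^2.
\end{equation}
Replacing $v$ by the entire function
$v(G-Y)\exp(\tr(Y^*G)-\norm Y_2^2/2)$ and translating the Gaussian
integral reduces the claim to $Y=0$. By orthogonality, we may then
assume that $v$ is homogeneous, of degree $k$ say. The commutation
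relations give
\[
\E|Gv|^2=N\,\E|v|^2+\sum_{a,b,b'}\ip{\partial_{ab'}v_b}{\partial_{ab}v_{b'}}.
\]
View $v$ as a tensor, as in Lemma~\ref{lem:boxes}. The last sum is the
quadratic form of the Jucys--Murphy element
$\sum_{i\le k}(i\;\,k{+}1)$, acting on the $k$ column indices and the
vector index. Its eigenvalues on $(\C^N)^{\otimes(k+1)}$ are contents,
that is, column number minus row number, of boxes in diagrams with at
most $N$ rows \cite{OV}. They are at least $1-N$, which proves
\eqref{eq:expanding}.

Each factor of $X$ is almost surely invertible, so $a_N>0$. Apply
\eqref{eq:expanding} to the factors in turn, conditioning each time on
the Ginibre matrices other than $G_i$. This gives $\E|Xv|^2\ge\E|v|^2$
for every polynomial vector $v$. Let $v$ run through the columns of
$\adj X$ and sum. We obtain
\[
Na_N\ge\E\norm{\adj X}_2^2=a_{N-1}.
\]
Thus $\kappa\le N$, and Corollary~\ref{cor:singular} applies.
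\end{proof}

\end{document}
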